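\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Milnor--Wood inequalities over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The range of the Witt class of flat $Sp(2n,K)$-bundles over a closed surface is determined for every infinite field $K$. The analogues of Wood's inequality for $PSL(2,K)$ and of Goldman's classification of components are shown to fail in every genus $g\ge2$.
\end{abstract}

\maketitle

\section{Introduction}
The Euler number $e$ of a flat bundle over a closed oriented surface $\Sigma$ of genus $g\ge2$ is the subject of three classical theorems:
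\begin{enumerate}
\item for $SL(2,\R)$, its values are exactly the integers with $|e|\le g-1$ (Milnor \cite{Mil});
\item for $PSL(2,\R)$, one has $|e|\le 2g-2$ (Wood \cite{Wood});
\item it separates the connected components of the space of $PSL(2,\R)$-representations (Goldman \cite{Gol}).
\end{enumerate}
Over an arbitrary infinite field $K$, its place is taken by the Witt class of Nekov\'a\v r \cite{Nek,DJ1}, which is the Maslov class with values in the Witt group of $K$. Dymara and Januszkiewicz \cite{DJ2,DJ3} posed the problem of finding the range of this class in a given genus. For $SL(2,K)$ they obtained upper and lower bounds which do not match, and they solved the problem for $K=\Q$. In this paper, we solve it for all $K$ and all the groups $Sp(2n,K)$, and we show that the statements (2) and (3) do not extend to general fields.

Let $W(K)$ be the Witt group of non-degenerate symmetric bilinear forms over $K$. The \emph{norm} $\|q\|$ of $q\in W(K)$ is the least dimension of a form representing $q$. It is attained precisely by the anisotropic representative, which is diagonalizable. For a form $\psi$ of dimension $2m$ we put
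\begin{equation}
\disc\psi=(-1)^m\det\psi\in K^*/K^{*2}.
\end{equation}
The subgroup $I^2(K)\subset W(K)$ consists of the classes of even-dimensional forms with $\disc\psi=1$. These facts hold in every characteristic, see \cite[Chapter III]{MH}.

Let $V=K^{2n}$ with the standard symplectic form $\omega$. Three pairwise transverse Lagrangians $L_0,L_1,L_2\subset V$ determine the $n$-dimensional space
\begin{equation}\label{eq:T}
T(L_0,L_1,L_2)=\{(x_0,x_1,x_2)\in L_0\oplus L_1\oplus L_2\mid x_0+x_1+x_2=0\}
\end{equation}
with the \emph{Maslov form}
\begin{equation}
\mu(x,x')=\omega(x_0,x_1')=\omega(x_2,x_0')=-\omega(x_1,x_0').
\end{equation}
This form is symmetric and non-degenerate, and it changes sign under a transposition of the Lagrangians.

Let $\Gamma=\pi_1(\Sigma)$ and $\rho\in\Hom(\Gamma,Sp(2n,K))$. Take a triangulation of $\Sigma$ and choose a Lagrangian in the fibre of the flat bundle at each vertex, so that the Lagrangians at the two ends of each edge are transverse. For a simplicial triangulation this is always possible, because $K$ is infinite. The \emph{Witt class}
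\begin{equation}
w(\rho)\in W(K)
\end{equation}
is the sum of the Maslov forms of all triangles, their vertices being taken in the positive order. It does not depend on the choices; we recover this fact in Lemma~\ref{lem:witt}.

For $n=1$, the Maslov form of the lines spanned by $v_0,v_1,v_2$ is $\langle\omega(v_0,v_1)\omega(v_1,v_2)\omega(v_2,v_0)\rangle$. This is the cocycle of \cite{Nek,DJ1}, so the same rule computes the Witt class of a representation in $PSL(2,K)$. Over $\R$, the rule expresses twice the Euler number, up to sign, as the difference between the numbers of positive and negative triangles; see Kashaev \cite{Kas} for this count on one-vertex triangulations of closed surfaces.

Our first result is the analogue of Milnor's theorem.

\begin{theorem}\label{thm:1}
For any infinite field $K$ and any $n\ge1$, $g\ge1$, one has
\[
\{w(\rho)\mid\rho\in\Hom(\Gamma,Sp(2n,K))\}=\{q\in I^2(K)\mid \|q\|\le 4n(g-1)\}.
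\]
\end{theorem}

\begin{remark}
For $n=1$, it is proved in \cite[Theorem B]{DJ2} that $\|w(\rho)\|\le4g-2$ and that every element of $I^2(K)$ of norm at most $4g-4$ occurs. Theorem~\ref{thm:1} says that no element of norm $4g-2$ occurs, over any field. In \cite[Theorem C]{DJ2} this is deduced for $K=\Q$ from the real inequality. Our upper bound comes from a Witt group version of Meyer's signature theorem \cite{Mey}, see also \cite{Tur} for the real case and \cite{Tho} for Beilinson's cohomological description of the Maslov index. The reduction of the Maslov class to $I^2(K)$ is known, see \cite{Nek,PPS,KT}. Our construction of representations works in every rank and, unlike that of \cite{DJ2}, does not need the arithmetic of Markov surfaces.
\end{remark}

For $PSL(2,K)$, whose Witt class is studied in \cite{DJ3}, counting the triangles of a one-vertex triangulation gives $\|w(\rho)\|\le4g-2$. Over $\R$, Wood's inequality improves this to $4g-4$. The same improvement holds over number fields for $g\ge2$, since an anisotropic form of dimension at least five is then definite at some real place. On the torus it fails for fields of level two, because of anticommuting matrices \cite[Proposition 5.1]{DJ3}. Our second result shows that it can fail in every genus.

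\begin{theorem}\label{thm:2}
There is a field $K$ of characteristic zero such that, for every $g\ge2$, some $\rho\in\Hom(\Gamma,PSL(2,K))$ has $\|w(\rho)\|=4g-2$.
\end{theorem}

Following \cite{DJ2}, we replace continuous deformations by \emph{twists}: a flat bundle is cut along a simple closed curve and glued back by an element of the structure group which commutes with the monodromy of the curve. Two representations are \emph{twist equivalent} if they are related by finitely many twists and conjugations. By \cite[Theorem A]{DJ2}, the Witt class is the universal twist-invariant characteristic class for $SL(2,K)$. It is therefore the natural candidate for the role played by the Euler number in Goldman's theorem.

\begin{theorem}\label{thm:3}
Over the field $K$ of Theorem~\ref{thm:2}, for every $g\ge2$, there are two Zariski dense representations $\Gamma\to SL(2,K)$ which have the same Witt class and are not twist equivalent.
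\end{theorem}

\begin{remark}
Theorems~\ref{thm:2} and \ref{thm:3} are proved by lifting one representation from characteristic two. For a fixed $g$, the proofs also work over the subfield generated by the entries of the lifted matrices, so one can take $K$ to be a finitely generated subfield of $\mathbb{C}$. We do not determine which classes of norm $4g-2$ occur for $PSL(2,K)$ over a given field.
\end{remark}

Section~\ref{sec:cup} compares Maslov forms with cup products, and Section~\ref{sec:two} constructs the representation in characteristic two. The three theorems are then proved in Sections~\ref{sec:p1}--\ref{sec:p3}.

\section{Maslov forms and cup products}\label{sec:cup}
We will repeatedly use the following fact. If $N\subset N^\perp$ is a subspace of a non-degenerate symmetric bilinear space $M$, then $M$ and $N^\perp/N$ are Witt equivalent.

Let $S$ be a closed connected oriented surface triangulated as a $\Delta$-complex. Thus the edges are oriented, and the corners of each triangle $t$ are numbered $0,1,2$ in accordance with these orientations. The sign $\epsilon_t=\pm1$ compares this numbering with the orientation of $S$.

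Let $\cV$ be a local system of $2n$-dimensional symplectic spaces on the complement of the vertices. We denote by $V_e$ and $V_t$ its spaces of sections over an open edge $e$ and an open triangle $t$. A \emph{decoration} is a choice of a Lagrangian local subsystem in a punctured neighbourhood of each vertex, such that the Lagrangians at the two ends of each edge are transverse. It gives three Lagrangians $L_0,L_1,L_2$ in each $V_t$, hence a space $(T_t,\mu_t)$ as in \eqref{eq:T}. We put
\begin{equation}
(T,\mu)=\bigoplus_t\,(T_t,\epsilon_t\mu_t).
\end{equation}

Let $Z\subset\bigoplus_eV_e$ be the space of cochains $z$ which satisfy $z_{01}+z_{12}=z_{02}$ in each $V_t$. It carries the bilinear form
\begin{equation}
b(z,z')=\sum_t\epsilon_t\,\omega(z_{01},z'_{12}).
\end{equation}
By transversality, the value of $z$ on an edge from $i$ to $j$ is uniquely written as
\begin{equation}
z_{ij}=u_{ij}-u_{ji},\quad u_{ij}\in L_i,\quad u_{ji}\in L_j.
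\end{equation}
In each triangle, the vectors
\begin{equation}
x_0=u_{01}-u_{02},\quad x_1=u_{12}-u_{10},\quad x_2=u_{20}-u_{21}
\end{equation}
add up to zero. This defines a linear map $\tau\colon Z\to T$.

\begin{lemma}\label{lem:area}
For any $z,z'\in Z$, one has $\mu(\tau z,\tau z')=b(z,z')$.
\end{lemma}
\begin{proof}
Define a scalar $1$-cochain by $\beta_{ij}=\omega(u_{ij},u'_{ji})$. In each triangle, using $u_{01}+x_1=u_{02}-x_2$ and the fact that the $L_i$ are Lagrangian, we get
\begin{align*}
\omega(z_{01},z'_{12})-(\beta_{01}+\beta_{12}-\beta_{02})
&=\omega(u_{01},x_1')-\omega(u_{01}+x_1,u'_{21})+\omega(u_{02},u'_{20})\\
&=\omega(u_{01},x_1')+\omega(u_{02},x_2')\\
&=\omega(u_{01}-u_{02},x_1')=\omega(x_0,x_1').
\end{align*}
The terms with $\beta$ cancel when we sum over the triangles with the signs $\epsilon_t$.
\end{proof}

\begin{lemma}\label{lem:witt}
Let $\cP$ be a set of vertices. Assume that the monodromy of $\cV$ around each vertex of $\cP$ does not have the eigenvalue $1$, and that the monodromy around each of the other vertices is trivial. Then $T$ is Witt equivalent to $H^1_c(S\setminus\cP;\cV)$ with the cup product form.
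\end{lemma}
\begin{proof}
The local system extends to $S\setminus\cP$, and its compactly supported cohomology is computed by the complex
\[
\bigoplus_{x\notin\cP}V_x\to\bigoplus_eV_e\to\bigoplus_tV_t.
\]
Hence $H^1_c=Z/B$, where $B$ is the space of coboundaries, and the cup product is induced by $b$. The spaces $H^0_c$ and $H^2_c$ have the same dimension $h$. This is Poincar\'e duality if $\cP$ is empty, and otherwise both spaces vanish.

Let $f$ be the number of triangles, so that there are $3f/2$ edges, and let $m$ be the number of vertices outside $\cP$. Then
\[
\dim T=nf,\quad \dim Z=nf+h,\quad \dim B=2nm-h.
\]
One has $\tau z=0$ if and only if the vectors $u_{ij}$ around each vertex form a flat section of the Lagrangian at that vertex. At a vertex of $\cP$ such a section is zero. Thus $\ker\tau$ is a subspace of $B$ of dimension $nm$.

Put $N=\tau(B)$. By Lemma~\ref{lem:area}, $N\subset\tau(Z)\subset N^\perp$. Since
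\[
\dim N+\dim\tau(Z)=(nm-h)+(nf+h-nm)=\dim T,
\]
we have $\tau(Z)=N^\perp$. Therefore $\tau$ induces an isometry $Z/B\to N^\perp/N$.
\end{proof}

\subsection{Pairs of pants}
We call $\Lambda=(\lambda_1,\dots,\lambda_n)\in(K^*)^n$ \emph{regular} if the $2n$ elements $\lambda_j^{\pm1}$ are distinct. A symplectic automorphism with these eigenvalues is said to be \emph{of type $\Lambda$}. It does not have the eigenvalue $1$, and its inverse is of the same type. It has a symplectic eigenbasis, so any two automorphisms of type $\Lambda$ are conjugate by a symplectic isomorphism.

We need the following theorem of Sourour \cite{Sou}. A non-scalar invertible $n\times n$ matrix over a field is a product of two matrices with prescribed eigenvalues in that field, provided that the product of the $2n$ prescribed values is its determinant. The gluing construction below is of the kind used over $\R$ in \cite{Str,AGRW}.

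\begin{lemma}\label{lem:pants}
Let $\psi$ be a non-degenerate diagonal form of dimension $2n$, and let $\Lambda_0,\Lambda_1,\Lambda_2$ be regular. Assume that the product $d$ of their $3n$ entries belongs to the square class $\disc\psi$. Then there is a symplectic local system on the oriented thrice-punctured sphere whose boundary monodromies are of types $\Lambda_0,\Lambda_1,\Lambda_2$, and whose space $H^1_c$ is Witt equivalent to $\psi$.
\end{lemma}
\begin{proof}
Write $\psi=\varphi\oplus(-\varphi')$, where $(E,\varphi)$ and $(E',\varphi')$ have dimension $n$. We denote adjoints with respect to these forms by a star. For an isomorphism $\sigma\colon E\to E'$, one has $\det(\sigma^*\sigma)=(\det\sigma)^2\det\varphi'/\det\varphi$ in any bases. Since $\disc\psi=\det\varphi\det\varphi'$, we can choose $\sigma$ with $\det(\sigma^*\sigma)=d$.

There is a factorization
\begin{equation}
\sigma^*\sigma=Y_0Y_2Y_1,\quad Y_i\in GL(E),
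\end{equation}
in which the eigenvalues of $Y_i$ are the entries of $\Lambda_i$. This is clear for $n=1$. For $n\ge2$, choose $Y_0$ with the required eigenvalues and not proportional to $\sigma^*\sigma$, and apply Sourour's theorem to $Y_0^{-1}\sigma^*\sigma$. Put
\[
\sigma_0=\sigma,\quad\sigma_1=(\sigma^*)^{-1}Y_1^*,\quad\sigma_2=(\sigma^*)^{-1}Y_0.
\]
Then
\begin{equation}\label{eq:levi}
\sigma_2^*\sigma_0=Y_0^*,\quad\sigma_0^*\sigma_1=Y_1^*,\quad\sigma_1^*\sigma_2=Y_2^{-1}.
\end{equation}

Triangulate the sphere by two triangles $t,t'$ with vertices $0,1,2$, where $\epsilon_t=1$ and $\epsilon_{t'}=-1$. Take $V_t=E\otimes K^2$ and $V_{t'}=E'\otimes K^2$ with the symplectic forms $\varphi\otimes\det$ and $\varphi'\otimes\det$. Decorate them by $E\otimes v_i$ and $E'\otimes v_i$, where
\[
v_0=(1,0),\quad v_1=(0,1),\quad v_2=(-1,-1).
\]
The Maslov forms of the two triangles are $\varphi$ and $\varphi'$, so that $T\simeq\psi$. Across the edge joining $i$ and $i+1$, with indices modulo $3$, we glue by the symplectic isomorphism $G_i\colon V_t\to V_{t'}$ given by
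\[
e\otimes v_i\mapsto\sigma_ie\otimes v_i,\quad e\otimes v_{i+1}\mapsto(\sigma_i^*)^{-1}e\otimes v_{i+1}.
\]
The monodromy $G_{i-1}^{-1}G_i$ around the vertex $i$ preserves the Lagrangian $E\otimes v_i$ and acts on it by $\sigma_{i-1}^*\sigma_i$. By \eqref{eq:levi}, it is of type $\Lambda_i$. Lemma~\ref{lem:witt} completes the proof.
\end{proof}

\section{Anisotropic representations in characteristic two}\label{sec:two}
In this section $n=1$ and $g\ge2$. Let $F$ be the free group on $a_1,b_1,\dots,a_g,b_g$, and let
\[
\delta=\prod_{i=1}^g[a_i,b_i],\quad [a,b]=aba^{-1}b^{-1},
\]
so that $\Gamma$ is the quotient of $F$ by the relation $\delta=1$. For a representation $\rho$ we write $A_i=\rho(a_i)$ and $B_i=\rho(b_i)$.

Up to an automorphism of $F$ fixing $\delta$, every essential simple closed curve on $\Sigma$ is represented by $a_1$ or by
\[
\delta_h=\prod_{i\le h}[a_i,b_i],\quad 1\le h<g.
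\]
A twist along $a_1$ replaces $B_1$ by $B_1C$, where $C$ commutes with $A_1$. A twist along $\delta_h$ conjugates $A_1,B_1,\dots,A_h,B_h$ by an element $C$ commuting with $\rho(\delta_h)$.

\subsection{A quadratic form}
For a commutative ring $R$, consider the Heisenberg group $\mathcal{H}=R^2\times R$ with the product
\[
(v,s)(v',s')=(v+v',s+s'+\omega(v,v')).
\]
The group $\mathcal{H}\rtimes SL(2,R)$ is a central extension of $R^2\rtimes SL(2,R)$ by $R$.

Let $\rho\colon F\to SL(2,R)$ satisfy $\rho(\delta)=-1$. A cocycle $z\in Z^1(F;R^2)$ defines a homomorphism $F\to R^2\rtimes SL(2,R)$. As $F$ is free, this lifts to $\hat\rho\colon F\to\mathcal{H}\rtimes SL(2,R)$. We define $Q(z)\in R$ by
\begin{equation}
\hat\rho(\delta)=(z(\delta),Q(z))\,\rho(\delta).
\end{equation}
Since $\delta$ is a product of commutators, $Q(z)$ does not depend on the lift. In particular, the definition is invariant under the automorphisms of $F$ fixing $\delta$.

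Let $\gamma_j$ be the initial subword of $\delta$ of length $j$. Put $P_j=z(\gamma_j)$ and $e_j=P_j-P_{j-1}$. Lifting the generators with central coordinate zero, we find
\begin{equation}\label{eq:Q}
Q(z)=\sum_{i<j}\omega(e_i,e_j)=\sum_{j=1}^{4g}\omega(P_{j-1},P_j).
\end{equation}
Thus $Q$ is a quadratic form, and it is compatible with change of the ring.

We record the identity
\begin{equation}\label{eq:conj}
(v,0)\,A\,(-v,0)=(v-Av,-\omega(v,Av))\,A,\quad A\in SL(2,R).
\end{equation}
Adding a coboundary to $z$ amounts to conjugating $\hat\rho$ by some $(v,0)$. Since $\rho(\delta)=-1$, this replaces $(z(\delta),Q(z))$ by
\[
(v,0)(z(\delta),Q(z))(v,0)=(z(\delta)+2v,Q(z)).
\]
Hence $Q$ descends to $H^1(F;R^2)$.

Over a field $k$ of characteristic two, all this applies to any $\rho\colon\Gamma\to SL(2,k)$. We call $\rho$ \emph{anisotropic} if $Q$ has no non-trivial zero in $H^1(F;k^2)$.

\begin{lemma}\label{lem:eigen}
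If $\rho$ is anisotropic, then the image of an essential simple closed curve has no eigenvector in $k^2$. In particular, its trace is non-zero.
\end{lemma}
\begin{proof}
Suppose that $v$ is an eigenvector of $A_1$. Let $z$ be the cocycle with $z(b_1)=B_1v$ which vanishes on the other generators. By \eqref{eq:conj}, $Q(z)=-\omega(v,A_1^{-1}v)=0$, so $z$ is a coboundary. This means that there is a vector $u$, fixed by all the generators except $b_1$, with
\begin{equation}\label{eq:u}
(B_1-1)u=B_1v\ne0.
\end{equation}
Now $u$ is an eigenvector of $A_2$. The same argument gives a vector $u'$ which is moved by $b_2$ and fixed by all the other generators. The vectors $u,u'$ are linearly independent, so $A_1=1$. Then \eqref{eq:u} is solvable for every $v\ne0$, and $B_1-1$ is surjective. This contradicts $B_1u'=u'$, and proves the lemma for non-separating curves.

Suppose that $v$ is an eigenvector of $\rho(\delta_h)$. Define $z$ on the generators by $z(\gamma)=v-\rho(\gamma)v$ in the first $h$ handles, and by $z(\gamma)=0$ in the others. By \eqref{eq:conj}, $Q(z)=0$. Hence $z(\gamma)=u-\rho(\gamma)u$ for some $u$ and all $\gamma$. Then $A_1$ fixes $v-u$ and $A_g$ fixes $u$. By the first part, both vectors vanish, contrary to $v\ne0$.

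Finally, an element of $SL(2,k)$ of trace zero has the eigenvalue $1$.
\end{proof}

\begin{lemma}\label{lem:twist}
A twist of an anisotropic representation is anisotropic.
\end{lemma}
\begin{proof}
Consider the twist by $C$ along $\gamma=a_1$ or $\gamma=\delta_h$. It does not change $\rho(\gamma)$, and $1-\rho(\gamma)$ is invertible by Lemma~\ref{lem:eigen}. Therefore, both before and after the twist, each class in $H^1(F;k^2)$ has a unique representative with $z(\gamma)=0$. For such $z$, the element $\hat\rho(\gamma)$ is the product of $\rho(\gamma)$ and a central element, so it commutes with $C$. The twist can thus be applied to $\hat\rho$, and it does not change $\hat\rho(\delta)$. This gives a linear bijection between the two cohomology spaces which preserves $Q$.
\end{proof}

\subsection{Existence and lifting}
From now on, $k_0$ is the field of rational functions over $\F_2$ in countably many variables, and $k=k_0((\varpi))$. The square-free monomials in the variables form a basis of $k_0$ over its subfield of squares.

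\begin{lemma}\label{lem:exist}
For every $g\ge2$, there is an anisotropic representation $\Gamma\to SL(2,k)$ with infinite image.
\end{lemma}
\begin{proof}
Let $R=k_0[[\varpi]]$. We put $A_1=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and, for $i\ge2$,
\[
A_i=\begin{pmatrix}1&\varpi x_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\varpi x_i'&1\end{pmatrix},\quad
B_i=\begin{pmatrix}1&\varpi y_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\varpi y_i'&1\end{pmatrix}.
\]
The element $x_2\in R$ will be chosen below. The other $4g-5$ parameters are distinct variables of $k_0$. Modulo $\varpi^2$, we have $A_i\equiv1+\varpi X_i$ and $B_i\equiv1+\varpi Y_i$, where
\[
X_i=\begin{pmatrix}0&x_i\\x_i'&0\end{pmatrix},\quad Y_i=\begin{pmatrix}0&y_i\\y_i'&0\end{pmatrix}.
\]
In characteristic two, $X_iY_i-Y_iX_i$ is the scalar $x_iy_i'+x_i'y_i$. Consequently,
\[
D:=\prod_{i\ge2}[A_i,B_i]\equiv1+\varpi^2\kappa\pmod{\varpi^3},\quad \kappa=\sum_{i\ge2}(x_iy_i'+x_i'y_i).
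\]
The expression $\varpi^{-2}(\tr(DA_1)-1)$ is a polynomial in $x_2$ over $R$, and its reduction $\kappa$ has degree one. By Hensel's lemma, we can choose $x_2$ so that $\tr(DA_1)=1$. Its residue $\bar x_2\in k_0$ satisfies
\begin{equation}\label{eq:x2}
(y_2')^2\,\bar x_2=y_2'\Big(x_2'y_2+\sum_{i\ge3}(x_iy_i'+x_i'y_i)\Big).
\end{equation}

The matrices $A'=A_1^{-1}D^{-1}$ and $A_1^{-1}$ have the same characteristic polynomial, and they have the same non-scalar reduction modulo $\varpi$. Using a common cyclic vector, we find $B\in GL(2,R)$ with $B\equiv1\pmod\varpi$ and $BA_1^{-1}B^{-1}=A'$. By Hensel's lemma, there is $s\in\varpi R$ with
\[
\det(1+sA_1)=1+s+s^2=\det B^{-1}.
\]
Put $B_1=B(1+sA_1)$. Then $B_1\in SL(2,R)$ and $[A_1,B_1]=D^{-1}$, so we have defined a representation of $\Gamma$. Its image is infinite, because $\tr A_2=\varpi^2x_2x_2'$ is transcendental over $\F_2$.

Suppose that $Q$ has a non-trivial zero. As $1-A_1$ is invertible, it is represented by a cocycle $z$ with $z(a_1)=0$. After rescaling, the vectors $p_i=z(a_i)$ and $r_i=z(b_i)$ belong to $R^2$ and are not all divisible by $\varpi$. Write
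\[
\hat\rho([a_i,b_i])=(d_i,Q_i)\,[A_i,B_i].
\]
Then $Q(z)$ is the sum of the $Q_i$ and of terms of the form $\omega(d_i,Md_j)$ with $i<j$ and $M\in SL(2,R)$. By \eqref{eq:conj},
\[
d_1=A_1(1+A')r_1,\quad Q_1=\omega(r_1,A'r_1).
\]
For $i\ge2$, the four vectors $e_j$ of the word $[a_i,b_i]$ are, modulo $\varpi^2$,
\[
p_i,\quad r_i+\varpi X_ir_i,\quad p_i+\varpi Y_ip_i,\quad r_i.
\]
Hence $d_i\equiv0\pmod\varpi$, and the first sum in \eqref{eq:Q} gives
\[
Q_i\equiv\varpi\big(\omega(p_i,Y_ip_i)+\omega(r_i,X_ir_i)\big)\pmod{\varpi^2}.
\]

Modulo $\varpi$, the equation $Q(z)=0$ therefore reads $r_{11}^2+r_{11}r_{12}+r_{12}^2\equiv0$, where the second index denotes the coordinate. Since $k_0$ does not contain $\F_4$, we get $r_1\equiv0\pmod\varpi$. Then $Q_1$ and all the terms $\omega(d_i,Md_j)$ are divisible by $\varpi^2$, and we are left with
\[
\sum_{i\ge2}\big(y_i'p_{i1}^2+y_ip_{i2}^2+x_i'r_{i1}^2+x_ir_{i2}^2\big)\equiv0\pmod\varpi.
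\]
The right hand side of \eqref{eq:x2} is a non-zero sum of square-free monomials of degree three. So $\bar x_2$ and the $4g-5$ variables are linearly independent over the squares of $k_0$. It follows that all $p_i$ and $r_i$ are divisible by $\varpi$, a contradiction.
\end{proof}

Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $k$; such a ring exists by \cite[\S29]{Mat}. Its field of fractions will be the field $K$ of Theorems~\ref{thm:2} and \ref{thm:3}.

\begin{lemma}\label{lem:lift}
An anisotropic representation $\bar\rho\colon\Gamma\to SL(2,k)$ has lifts $\rho_+,\rho_-\colon F\to SL(2,\cO)$ with $\rho_\pm(\delta)=\pm1$.
\end{lemma}
\begin{proof}
Both $1$ and $-1$ reduce to the identity. By Hensel's lemma, it is enough to show that the word map $\delta\colon SL_2^{2g}\to SL_2$ has surjective differential at $\bar\rho$. The cokernel of this differential is $H^2(\Sigma;\mathfrak{sl}_2(k))$. By Poincar\'e duality, it is dual to the space of $\Gamma$-invariants in $\mathfrak{sl}_2(k)^*=\mathfrak{gl}_2(k)/k$.

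A non-zero invariant is a non-scalar matrix $X$ such that $AXA^{-1}-X$ is scalar for every $A\in\bar\rho(\Gamma)$. In characteristic two, $A^2$ then commutes with $X$, and so does $(\tr A)A=A^2+1$. By Lemma~\ref{lem:eigen}, the images of $a_1$ and $b_1$ have non-zero traces. They therefore belong to the commutative algebra $k[X]$. Thus $\bar\rho(\delta_1)=1$, which contradicts Lemma~\ref{lem:eigen}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:p1}
Here $K$ is again an arbitrary infinite field.

\subsection{The discriminant}
Take a decorated simplicial triangulation with $f$ triangles, and choose a basis in the Lagrangian at each vertex. Let $\Omega_{ij}$ be the matrix of $\omega$ on $L_i\times L_j$, so that $\Omega_{ji}=-\Omega_{ij}^{\top}$. Pairing the relation $x_0+x_1+x_2=0$ with $L_2$, we see that the Maslov form has the matrix $-\Omega_{01}\Omega_{21}^{-1}\Omega_{20}$ in the coordinate $x_0$. Modulo squares, its determinant is
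\[
\det\Omega_{01}\det\Omega_{12}\det\Omega_{20}.
\]
In the product over all positively ordered triangles, each of the $3f/2$ edges contributes $\det\Omega_{ij}\det\Omega_{ji}$, which is $(-1)^n$ modulo squares. The dimension $nf$ of $T$ is even, and
\[
\disc T=(-1)^{nf/2}(-1)^{3nf/2}=1.
\]
Hence $w(\rho)\in I^2(K)$.

\subsection{The inequality}
We write $H^j(M)$ for the cohomology of $\Sigma$ with coefficients in a $\Gamma$-module $M$. By Lemma~\ref{lem:witt} with $\cP=\emptyset$,
\begin{equation}\label{eq:meyer}
w(\rho)=[H^1(V)].
\end{equation}
If $H^0(V)=0$, then $H^2(V)=0$ by duality. The Euler characteristic gives $\dim H^1(V)=4n(g-1)$, and the inequality follows.

Otherwise, there is an invariant line $\ell\subset V$. Put $U=\ell^\perp$ and $V'=U/\ell$. By induction on $n$, starting from the trivial case $n=0$, it suffices to show that $H^1(V)$ and $H^1(V')$ are Witt equivalent.

The maps
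\[
\alpha\colon H^1(U)\to H^1(V),\quad\alpha'\colon H^1(U)\to H^1(V')
\]
preserve the cup product forms. Since $V/\ell$ is dual to $U$, Poincar\'e duality identifies the orthogonal complements of their images with the kernels of
\[
H^1(V)\to H^1(V/\ell),\quad H^1(V')\to H^1(V/\ell).
\]
The first kernel is the image of $H^1(\ell)$, and it lies in the image of $\alpha$. The second is the image of the connecting map $H^0(V/U)\to H^1(V')$. This map factors through the connecting map $H^0(V/U)\to H^1(U)$, so the second kernel lies in the image of $\alpha'$. Thus both images contain their orthogonal complements. Both $H^1(V)$ and $H^1(V')$ are therefore Witt equivalent to the quotient of $H^1(U)$ by its radical.

\subsection{Realization}\label{sub:real}
Let $q\in I^2(K)$ and $\|q\|\le4n(g-1)$. If $g=1$, then $q=0$ and we take the trivial representation. Let $g\ge2$, and fix a decomposition of $\Sigma$ into $2g-2$ pairs of pants $\Pi$.

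Adding copies of $\langle1,-1\rangle$ to the anisotropic representative of $q$, we represent $q$ by a diagonal form of dimension $4n(g-1)$. Split this form into diagonal forms $\psi_\Pi$ of dimension $2n$. Then $\prod_\Pi\disc\psi_\Pi=1$.

We can assign square classes $d_c$ to the curves $c$ of the decomposition so that
\begin{equation}
\prod_{c\subset\partial\Pi}d_c=\disc\psi_\Pi\quad\text{for all }\Pi,
\end{equation}
where a curve is counted twice if $\Pi$ lies on both its sides. Indeed, put $d_c=1$ outside a spanning tree of the dual graph, and solve the equations successively, starting from the leaves. The last equation follows from the others, because the product of the discriminants is $1$.

As $K$ is infinite, we can choose for each $c$ a regular $\Lambda_c$ whose entries have their product in $d_c$. Lemma~\ref{lem:pants} gives a local system on each $\Pi$. The monodromies on the two sides of $c$ are of the same type $\Lambda_c$, so these local systems can be glued. We obtain a representation $\rho\colon\Gamma\to Sp(2n,K)$.

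The cohomology of each curve $c$ with coefficients in $V$ vanishes, since its monodromy does not have the eigenvalue $1$. Hence extension by zero from the interiors of the pants is an isometry
\[
\bigoplus_\Pi H^1_c(\operatorname{int}\Pi;V)\to H^1(\Sigma;V).
\]
By \eqref{eq:meyer}, $w(\rho)=\sum_\Pi[\psi_\Pi]=q$. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:p2}
Let $K$ be the field of fractions of $\cO$. Take $\bar\rho$ from Lemma~\ref{lem:exist} and its lift $\rho=\rho_-$ from Lemma~\ref{lem:lift}. It induces a representation $\Gamma\to PSL(2,K)$.

The matrix $1-A_1$ is invertible over $\cO$. Over each of $K$, $\cO$ and $k$, we can therefore identify $H^1(F;\cdot)$ with the free module of cocycles vanishing on $a_1$, which has rank $4g-2$. A non-trivial zero of $Q$ over $K$ could be rescaled and reduced to a non-trivial zero over $k$. Hence $Q$ is anisotropic on $H^1(F;K^2)$.

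Present $\Sigma$ as a $4g$-gon with boundary word $\delta$ and corners $0,\dots,4g-1$, the corner $4g$ being the corner $0$. Triangulate it by the diagonals from the corner $0$. Orient these diagonals away from $0$, and orient the sides along the generators. This is a $\Delta$-complex with one vertex and $4g-2$ triangles.

The local system of $\rho$ on the complement of the vertex is obtained from the trivial one on the polygon as follows. If the same generator leads from the corner $i$ to $i+1$ and from the corner $j$ to $j-1$, these two sides are glued by $\rho(\gamma_j\gamma_i^{-1})$. Choose a line $L\subset K^2$ and place $\rho(\gamma_j)L$ at the corner $j$. These lines are compatible with the gluing, because $\rho(\delta)=-1$ preserves $L$. Each edge is an essential simple loop. By Lemma~\ref{lem:eigen}, its monodromy has no eigenvector over $k$, and hence none over $K$. We thus have a decoration, and the corresponding space $T$, of dimension $4g-2$, represents $w(\rho)$.

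Since $\rho(\delta)=-1$ and $2$ is invertible in $K$, each class in $H^1(F;K^2)$ has a unique representative $z$ with $z(\delta)=0$. The points $P_j=z(\gamma_j)$ then satisfy $P_{4g}=P_0$. Assign the vector $P_j-P_i$ to the edge from the corner $i$ to the corner $j$. By the cocycle identity, this is compatible with the gluing, so it defines an element $\tilde z\in Z$. In each triangle,
\[
\omega(P_j-P_i,P_l-P_j)=\omega(P_i,P_j)+\omega(P_j,P_l)+\omega(P_l,P_i).
\]
The contributions of the diagonals cancel in the sum over the triangles. By Lemma~\ref{lem:area} and \eqref{eq:Q},
\[
\mu(\tau\tilde z,\tau\tilde z)=b(\tilde z,\tilde z)=\sum_{j=1}^{4g}\omega(P_{j-1},P_j)=Q(z).
\]
As $Q$ is anisotropic, the linear map $H^1(F;K^2)\to T$, $[z]\mapsto\tau\tilde z$, is injective. Both spaces have dimension $4g-2$, so it is bijective. Therefore $T$ is anisotropic, and $\|w(\rho)\|=4g-2$. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:p3}
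\subsection{An invariant set of representations}
Let $\mathcal{A}$ be the set of representations $\Gamma\to SL(2,K)$ which are conjugate to a representation in $SL(2,\cO)$ with anisotropic reduction. It contains the lift $\rho_+$ of the representation $\bar\rho$ of Lemma~\ref{lem:exist}.

Consider a representation in $SL(2,\cO)$ with anisotropic reduction, and let $A$ be the image of an essential simple closed curve. By Lemma~\ref{lem:eigen}, the form
\[
\det(x+yA)=x^2+(\tr A)xy+y^2
\]
has anisotropic reduction. In particular, $A$ has no eigenvector in $K^2$.

An element $C\in SL(2,K)$ commuting with $A$ has the form $x+yA$, and the equation $\det C=1$ forces $x,y\in\cO$. Thus the twisted representation again takes values in $SL(2,\cO)$, and its reduction is a twist of the original reduction. By Lemma~\ref{lem:twist}, it is anisotropic. A twist along an inessential curve is a conjugation. We conclude that $\mathcal{A}$ is a union of twist equivalence classes, and that no member of $\mathcal{A}$ sends an essential simple closed curve to a matrix diagonalizable over $K$.

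\subsection{Two inequivalent representations}
By Theorem~\ref{thm:1}, the class $w(\rho_+)$ belongs to $I^2(K)$ and has norm at most $4g-4$. The construction of Section~\ref{sub:real} gives $\rho'\colon\Gamma\to SL(2,K)$ with $w(\rho')=w(\rho_+)$, which sends every curve of a pants decomposition to a diagonalizable matrix. Hence $\rho'\notin\mathcal{A}$, and $\rho'$ is not twist equivalent to $\rho_+$.

It remains to ensure Zariski density. In characteristic zero, a proper algebraic subgroup of $SL_2$ is finite, or is contained in a Borel subgroup, or normalizes a maximal torus. In the last case, its elements of non-zero trace belong to the torus. So an infinite subgroup is Zariski dense as soon as it contains two elements of non-zero trace which have no common eigenvector over the algebraic closure of $K$.

The image of $\rho_+$ is infinite, since that of $\bar\rho$ is. By Lemma~\ref{lem:eigen}, the matrices $A_1,B_1$ have non-zero traces and $\tr[A_1,B_1]\ne2$, so they have no common eigenvector. Thus $\rho_+$ is Zariski dense.

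In the construction of $\rho'$, the eigenvalue attached to each curve is prescribed only modulo squares. We choose these eigenvalues so that, on one pair of pants, the boundary eigenvalues $\lambda_0,\lambda_1,\lambda_2$ are not roots of unity and satisfy no relation $\lambda_0^{\pm1}\lambda_1^{\pm1}\lambda_2^{\pm1}=1$. Two of the boundary monodromies then have infinite order, non-zero traces and no common eigenvector. Thus $\rho'$ is Zariski dense as well. \qed

\end{document}
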